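\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Wass}{\mathcal{W}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ot}{\widetilde{O}}

\title{The Bias of Stochastic Gradient Langevin Dynamics under a\\ Log-Sobolev Inequality: Sharp Second-Order Bounds}
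\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stochastic Gradient Langevin Dynamics (SGLD) with step-size $\eta$ and batch size $B$, for a target on $\R^d$ that has an $L$-smooth potential and satisfies a Log-Sobolev Inequality with constant $\lambda=L/\kappa$. Das, Nagaraj and Raj bounded its KL bias by a quantity of first order in $\eta$, assuming moment bounds on the iterates. We prove that the bias is
\[
O\big(\kappa\eta^2(L^2d+\sigma^4/B^2)\big),
\]
where $\sigma^4$ bounds the fourth moment of the gradient noise. No convexity, higher derivatives, regularity of the noise or moment bounds on the iterates are needed. For small $\eta$ we show that this is optimal up to a universal constant, in all parameters at once, whenever $\kappa\le d$; the noise term is optimal for every $\kappa$. When $\sigma^2\asymp d$, the number of stochastic gradients needed for $\sqrt{\mathsf{KL}}\le\epsilon$ falls from $\Ot(d^{1.5}/\epsilon^2)$ to $\Ot(d/\epsilon)$, and to $\Ot(\sqrt d/\epsilon)$ for isotropic subgaussian noise, with batch size one. With exact gradients we obtain $\Ot(\kappa^{3/2}\sqrt d/\epsilon)$ for Langevin Monte Carlo. Finally, if only the variance of the noise is bounded, SGLD improves the noise term in the best known total variation complexity by a factor $\sqrt d$. It is then minimax optimal up to logarithms when $\kappa=O(1)$ and $\sigma^2\ge L\sqrt d$.
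\end{abstract}

\noindent\textbf{Keywords:} SGLD, Langevin Monte Carlo, Log-Sobolev Inequality, Moreau envelope, optimal transport.

\section{Introduction}
A standard way to sample from a density $\pi\propto e^{-F}$ on $\R^d$ is to run Langevin Monte Carlo,
\begin{equation}\tag{LMC}
x_{k+1}=x_k-\eta\nabla F(x_k)+\sqrt{2\eta}\,Z_k,\qquad Z_k\sim\mathcal N(0,I).
\end{equation}
When $\nabla F$ is expensive, it is replaced by an average of $B$ unbiased estimates. This gives Stochastic Gradient Langevin Dynamics \citep{WT11}. Neither chain leaves $\pi$ invariant. The size of the bias decides how small $\eta$ must be, and hence what a sample costs.

Suppose that $F$ is $L$-smooth and that $\pi$ satisfies a Log-Sobolev Inequality (LSI) with constant $\lambda$. \citet{VW19} showed that LMC has KL bias $O(\eta L^2d/\lambda)$. \citet{DNR23} observed that the Gaussian increment hides most of the gradient noise, and proved the bound
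\begin{equation}\label{eq:dnr}
O\Big(\frac{\eta}{\lambda}\Big(L^2d+\frac{\sigma^4}{B^2}\Big)\Big)
\end{equation}
for SGLD, assuming that the iterates have bounded fourth moments. Both proofs pay in full for the error of every step, and so both are of first order in $\eta$. For a Gaussian target the bias is of second order. As far as we know, second-order bounds have so far required either strong convexity or additional derivatives. We show that smoothness and LSI suffice, and we determine the dependence on the other parameters.

\subsection{Contributions}
\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|c|c|}
\hline
Result & Algorithm & Assumptions besides smoothness & Metric & Complexity\\
\hline
\citet{DNR23} & SGLD & LSI, subgaussian, iterate moments & $\sqrt{\mathsf{KL}}$ & $d^{1.5}/\epsilon^2$\\
\citet{DNR23} & CC-SGLD & LSI, bounded, iterate moments & $\TV$ & $d^{4/3}/\epsilon^2$\\
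\citet{PW26b} & SGLD & SC, Lipschitz noise, 4th moment & $\Wass$ & $d/\epsilon$\\
\citet{CCDR26} & proximal & SC, subexponential & $\TV$ & $d$\\
\citet{CCDR26} & proximal & SC, variance & $\TV$ & $d^{1.5}/\epsilon$\\
\hline
\textbf{Theorem \ref{thm:main}} & SGLD & LSI, 4th moment & $\sqrt{\mathsf{KL}}$ & $d/\epsilon$\\
\textbf{Theorem \ref{thm:main}} & SGLD & LSI, isotropic subgaussian & $\sqrt{\mathsf{KL}}$ & $\sqrt d/\epsilon$\\
\textbf{Theorem \ref{thm:tv}} & SGLD & LSI, variance & $\TV$ & $d/\epsilon$\\
\hline
\citet{OW26} & any & SC, variance & $\TV$ & $\Omega(d/\epsilon)$\\
\hline
\end{tabular}
\caption{Stochastic gradient complexity, up to logarithms in $d$ and $1/\epsilon$, for $L,\lambda\asymp1$ and noise level $\sigma^2\asymp d$. SC means strongly convex, and CC means covariance corrected. Tail conditions refer to the gradient noise. \citet{CCDR26} also treat functional inequalities; we quote their SC rates. Under LSI, $\sqrt{\mathsf{KL}}$ controls both $\TV$ and $\Wass$.}
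\label{tab}
\end{table}
Write $\kappa=L/\lambda$. Table \ref{tab} compares our results with earlier ones.

\paragraph{Second-Order Guarantee under Smoothness and LSI} We prove that the KL bias of SGLD is $O(\kappa\eta^2(L^2d+\sigma^4/B^2))$, which is \eqref{eq:dnr} multiplied by $L\eta$ (Theorem \ref{thm:main}). The noise may grow linearly and may depend on the position in any measurable way. Nothing is assumed about the iterates, and the last-iterate bound is stable as the number of steps grows. If the noise is subgaussian and spread over $r$ directions, $\sigma^4$ improves to $\sigma^4/r$. To our knowledge the result is new even for LMC.

\paragraph{Matching Lower Bounds} We construct targets and oracles whose bias, as $\eta\to0$, is at least a constant times $\eta^2(\min\{\kappa,d\}L^2d+\kappa\sigma^4/(rB^2))$ (Theorem \ref{thm:lower}). In particular the factor $\kappa$, which is absent for Gaussian targets, is a real cost of nonconvexity.

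\paragraph{SGLD under Bounded Variance} With only a variance bound, we show that the last iterates of SGLD and LMC are within $\Ot(\eta\sigma^2(1+L\eta K)/B)$ in total variation after $K$ steps (Theorem \ref{thm:tv}). Together with Theorem \ref{thm:main}, this closes the $\sqrt d$ gap between the known upper and lower oracle bounds for well-conditioned targets with $\sigma^2\ge L\sqrt d$.

\subsection{Related Work}
\paragraph{LMC and SGLD} The early nonconvex analyses of SGLD \citep{RRT17,ZXG21} rely on dissipativity. The closest work to ours is \citet{DNR23}, whose setting we adopt. KL bounds of order $\eta^2$ were obtained by \citet{MFWB22} for LMC with a Lipschitz Hessian. \citet{LW22} obtained them for SGLD, assuming Lipschitz Jacobians of the stochastic drifts, bounded noise and a warm start. For smooth strongly convex $F$, \citet{PeW26} proved that LMC has $\sqrt\lambda\,\Wass$ bias $O(L\eta\sqrt d)$, by finding a cancellation in the drift error. \citet{PW26b} extended this to SGLD with mean-square Lipschitz noise, using the Gaussian convolution inequalities of \citet{PW26a}. These two bias bounds rest on contraction of couplings, which is not available here, and they concern $\Wass$. In the strongly convex case their dependence on $\kappa$ is better than ours.

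\paragraph{Other Algorithms} Proximal samplers with stochastic gradients were studied by \citet{HZMDZ24} and \citet{CCDR26}. For strongly convex $F$, the latter use $\Ot(\kappa\sqrt d+\sigma^2/\lambda)$ queries under subexponential noise, which beats SGLD at high accuracy. Under bounded variance they use $\Ot(\kappa\sqrt d\,(1+\sigma^2/(\lambda\epsilon)))$ queries. \citet{OW26} determined the bounded-variance complexity in each fixed dimension. With exact gradients, other algorithms are much faster than LMC in high dimension; see \citet{Guo26}.

\paragraph{Techniques} \citet{DMM19} analysed LMC for convex $F$ through an evolution variational inequality (EVI), with an error of first order. We prove an EVI with an error of second order. Its ingredients are the transport inequality of \citet{Fathi18} and the forward--backward martingale decomposition of \citet{LZ88}. To handle nonconvexity we take the Moreau envelope as a Lyapunov function. This idea comes from weakly convex stochastic optimization \citep{DD19}, and we apply it in Wasserstein space. The lower bounds start from the classical weak error expansion \citep{TT90,VZT16}.

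\subsection{Notation and Organization}
We write $C,c$ for positive universal constants that may change between occurrences, and $\lesssim$ for an inequality up to such a constant. The letters $Z,Z',Z_1,\dots$ denote standard Gaussian vectors, with law $\gamma$. We write $A:A'=\tr(A^\top A')$, $\sd$ for standard deviation, and $\frac{d^+}{ds}$ for the upper right Dini derivative. Random variables inside $\mathsf{KL}$ stand for their laws.

Sections \ref{sec:prelim} and \ref{sec:ass} fix the setting. Section \ref{sec:tech} states the technical lemmas and Section \ref{sec:results} the main results. All proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
\paragraph{SGLD} Put $b=-\nabla F$. The oracle returns $\nabla f(x,\xi)$, jointly measurable in $(x,\xi)$, with $\E_\xi\nabla f(x,\xi)=\nabla F(x)$. With fresh i.i.d.\ $\xi_{k,i}$, the algorithm is
\begin{equation}\tag{SGLD}
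x_{k+1}=x_k+\eta\,(b(x_k)-N_k)+\sqrt{2\eta}\,Z_k,\qquad
N_k=\frac1B\sum_{i=1}^B\nabla f(x_k,\xi_{k,i})-\nabla F(x_k).
\end{equation}
Let $\mu_k=\Law(x_k)$, and let $\hat P$ be the transition kernel. The Langevin diffusion $dX_t=b(X_t)\,dt+\sqrt2\,dW_t$ has generator $\cL=\Delta+b\cdot\nabla$ and semigroup $P_t$. It is reversible for $\pi$.

\paragraph{Standard Facts} We use the following published results.
\begin{itemize}
\item[(F1)] \citep{OV00,AGS08,BGL14} Under Assumptions \ref{as:smooth} and \ref{as:lsi} below, $\lambda\le L$, $\E_\pi\|\nabla F\|^2\le Ld$, and
\begin{gather*}
\Wass^2(\mu,\pi)\le\tfrac2\lambda\KL\mu\pi,\qquad \KL{\mu P_t}\pi\le e^{-2\lambda t}\KL\mu\pi,\\
\Wass^2(\mu,\mu P_t)\le t\big(\KL\mu\pi-\KL{\mu P_t}\pi\big).
\end{gather*}
\item[(F2)] \citep[Brenier and McCann; see][Chapters 2 and 4]{Vil03} Let $\rho,\nu$ be densities with finite second moments. There is a $\rho$-a.e.\ unique gradient of a convex function $T$ with $T_\#\rho=\nu$, and it is an optimal map for $\Wass$. It satisfies $\rho=(\nu\circ T)\det\nabla T$ $\rho$-a.e. Here $\nabla T\succeq0$ is the density of the absolutely continuous part of the distributional derivative of $T$.
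\item[(F3)] \citep{Fathi18} If $q$ has mean zero, then $\Wass^2(q,\nu)\le2\KL q\gamma+2\KL\nu\gamma$ for every $\nu$.
\item[(F4)] \citep[Girsanov; see][Chapter 7]{LS01} Let $dX_t=a_t\,dt+\sqrt2\,dW_t$ start at $x$, with $a$ adapted and $\E\int\|a_t\|^2dt<\infty$. Let $v$ be a Lipschitz vector field. The KL divergence of the path law of $X$ from that of the diffusion with drift $v$ started at $x$ is $\frac14\E\int\|\E[a_t\mid X_{[0,t]}]-v(X_t)\|^2dt$.
\end{itemize}

\section{Assumptions}\label{sec:ass}
\begin{assumption}[Smoothness]\label{as:smooth}
$\nabla F$ is $L$-Lipschitz.
\end{assumption}
The Hessian then exists almost everywhere. We fix a symmetric Borel version with $\|\nabla^2F\|_\op\le L$.

\begin{assumption}[LSI]\label{as:lsi}
$\KL\mu\pi\le\frac1{2\lambda}\E_\mu\|\nabla\log(\mu/\pi)\|^2$ for all $\mu$ with a smooth positive density ratio.
\end{assumption}

\begin{assumption}[Noise Growth]\label{as:noise}
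Let $u(x)=M\|x\|+G$ with $M,G\ge0$, and let $n(x)=\nabla f(x,\xi)-\nabla F(x)$. One of the following holds.
\begin{itemize}
\item[(a)] $\E\|n(x)\|^4\le u(x)^4$ for all $x$. In this case we set $r=1$.
\item[(b)] For some $r\in[1,d]$ and each $x$, there is $\Gamma(x)\succeq0$ with $\tr\Gamma(x)\le u(x)^2$, $\|\Gamma(x)\|_\op\le u(x)^2/r$, and $\E e^{v\cdot n(x)}\le e^{v^\top\Gamma(x)v/2}$ for all $v\in\R^d$.
\end{itemize}
We write $\sigma^4=\E_\pi[u^4]$.
\end{assumption}
The norm-subgaussian condition of \citet{DNR23} implies (a) with $(2M,2G)$. Isotropic subgaussian noise is case (b) with $r=d$. The quantity $\sigma$ depends on the target and not on the iterates. By the Poincar\'e inequality, $\sigma^2\lesssim G^2+M^2(\|\E_\pi x\|^2+d/\lambda)$.

\section{Technical Results}\label{sec:tech}
Throughout this section, Assumptions \ref{as:smooth}--\ref{as:noise} hold, $\eta\le1/(4L)$, and $\KL{\mu_0}\pi<\infty$.

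\subsection{The Cost of One Step}
Let $N$ have the law of $N_k$ given $x_k=x$. The noise enters our bounds only through
\[
\sD(x)=\KL{Z+\sqrt{2\eta}\,N}{Z}.
\]
\begin{lemma}\label{lem:noise}
\emph{(a)} For $|a|\le\sqrt{2\eta}$ we have $\KL{Z+aN}Z\le\sD(x)$. Also, $L\eta^2\E\|N\|^2\le L^2\eta^2d+\sD(x)$.

\emph{(b)} We have $\sD(x)\le\min\{\eta u(x)^2/B,\ 6\eta^2u(x)^4/(rB^2)\}$. For every $\mu$,
\[
\E_\mu\sD\le\frac{12\eta^2\sigma^4}{rB^2}+\frac{8\eta M^2}B\,\Wass^2(\mu,\pi).
\]
\end{lemma}
The pointwise bound in (b) is a variant of the conditional CLT estimate of \citet{DNR23} and of the inequalities of \citet{PW26a}. A similar passage from $\mu$ to $\pi$ appears in \citet{PW26b}. Define
\[
h_k=\KL{\mu_k}\pi,\quad\omega_k=\Wass^2(\mu_k,\pi),\quad\delta_k=L^2\eta^2d+\E\sD(x_k),\quad\bar\delta_k=\delta_k+L^4\eta^3\omega_k.
\]
Fix $k$, put $X_0=x_k$ and $N=N_k$, and interpolate the step by
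\[
X_s=X_0+s\,(b(X_0)-N)+\sqrt2\,W_s,\qquad\rho_s=\Law(X_s),\qquad0\le s\le\eta,
\]
where $W$ is an independent Brownian motion. Thus $\rho_0=\mu_k$ and $\rho_\eta=\mu_{k+1}$. Let $\bP$ be the law of this path, and let $\bQ$ be the law of the stationary Langevin diffusion on $[0,\eta]$.

\begin{lemma}\label{lem:path}
We have $\int_0^\eta\E\|b(X_t)-b(X_0)\|^2dt\le C\bar\delta_k$ and $\KL\bP\bQ\le h_k+C\bar\delta_k$. For every $s\in[0,\eta]$,
\[
h_{k+1}\le\KL{\rho_s}\pi+C\bar\delta_k.
\]
\end{lemma}
In particular all the divergences $h_k$ and $\KL{\rho_s}\pi$ are finite. Paying $\bar\delta_k$ at each of $1/(\lambda\eta)$ steps is what produces \eqref{eq:dnr}. The next lemmas let us pay it only once in each time interval of length $1/L$.

\subsection{A Second-Order EVI}
The drift error has size $L\sqrt{\eta d}$. Tested against functions of the current position, however, it acts mostly as a change of size $L\eta$ in the diffusion matrix.
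\begin{lemma}\label{lem:drift}
For $s\in(0,\eta]$ we can write $b(X_0)-b(X_s)=V+R$, with $V,R$ square integrable, so that the following hold.
\begin{itemize}
\item[(a)] There is a random symmetric matrix $A$ with $\|A\|_\op\le L\eta$ such that $\E[V\cdot w(X_s)]=\E[A:\nabla w(X_s)]$ for all $w\in C_c^\infty(\R^d;\R^d)$.
\item[(b)] $\E\|\E[R\mid X_s]\|^2\le\beta_k$, where $\beta_k:=2L^2\eta\,(h_k-h_{k+1})+C(L^2\eta\,\bar\delta_k+L\delta_k)\ge0$.
\end{itemize}
\end{lemma}
A change in the diffusion matrix costs only its square in the EVI, and (F3) gives the same conclusion for the gradient noise. This leads to our key estimate.
\begin{lemma}[EVI for SGLD]\label{lem:evi}
For $s\in(0,\eta)$ and every $\nu$ with $\KL\nu\pi<\infty$,
\[
\frac{d^+}{ds}\frac12\Wass^2(\rho_s,\nu)\le\KL\nu\pi-\KL{\rho_s}\pi+\frac L2\Wass^2(\rho_s,\nu)+\sqrt{\beta_k}\,\Wass(\rho_s,\nu)+2\delta_k.
\]
\end{lemma}

\subsection{Descent of the Moreau Envelope}
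For nonconvex $F$, the choice $\nu=\pi$ gives no contraction. We take $\nu$ to be the minimizer in
\[
\cE_\tau(\mu)=\min_\nu\Big\{\KL\nu\pi+\frac1{2\tau}\Wass^2(\mu,\nu)\Big\}.
\]
\begin{lemma}\label{lem:moreau}
For $0<\tau\le1/(4L)$,
\begin{equation}\label{eq:sandwich}
\tfrac\lambda4\Wass^2(\mu,\pi)\le\cE_\tau(\mu)\le\big(1-\tfrac34\lambda\tau\big)\KL\mu\pi.
\end{equation}
Let $\tau:[0,\eta]\to(0,1/(4L)]$ be continuous and piecewise affine with $\tau'\ge-1/4$. Then $E(s)=\cE_{\tau(s)}(\rho_s)$ is continuous, and on $(0,\eta)$
\begin{equation}\label{eq:descent}
\frac{d^+}{ds}E(s)\le-\frac{\KL{\rho_s}\pi-E(s)}{\tau(s)}+\beta_k+\frac{2\delta_k}{\tau(s)}.
\end{equation}
\end{lemma}
With $\tau=1/(4L)$, the envelope contracts at rate of order $\lambda$ and gains error at rate of order $L\delta_k$. This is the origin of the bias $\kappa\delta_k$. Shrinking $\tau$ to $\eta$ at the end of the run recovers the KL divergence of the last iterate.

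\section{Results for SGLD}\label{sec:results}
\subsection{Convergence under Smoothness and LSI}
\begin{theorem}[Second-Order Convergence of SGLD]\label{thm:main}
There are universal constants $c_0,C>0$ with the following property. Let Assumptions \ref{as:smooth}--\ref{as:noise} hold, let $h_0=\KL{\mu_0}\pi<\infty$, and let
\[
\eta\le c_0\min\Big\{\frac1{L\sqrt\kappa},\ \frac{B\lambda}{\kappa M^2}\Big\}.
\]
Put
\[
\delta=\eta^2\Big(L^2d+\frac{\sigma^4}{rB^2}\Big),\qquad\Lambda=\log\frac1{L\eta},\qquad K_0=\frac C{\lambda\eta}\log\frac{1+h_0}{L\eta}.
\]
\begin{itemize}
\item[(i)] For every $K\ge1$,
\[
\KL{\mu_K}\pi\le C\Big(1+\frac\Lambda\kappa\Big)\Big(e^{-\lambda\eta K/8}h_0+\kappa\delta\Big).
\]
\item[(ii)] The chain has a unique invariant law $\hat\pi_\eta$, and $\mu_K\to\hat\pi_\eta$ in total variation. Moreover,
\[
\KL{\hat\pi_\eta}\pi\le C\kappa\delta.
\]
\item[(iii)] For every $K\ge K_0$,
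\[
\frac1K\sum_{k=K+1}^{2K}\KL{\mu_k}\pi\le C\kappa\delta,\qquad\KL{\mu_K}\pi\le C\kappa\delta\,(1+\Lambda\delta).
\]
\end{itemize}
\end{theorem}
The proof is in Appendix \ref{app:main}. The logarithm in (i) resembles the one in last-iterate bounds for stochastic gradient descent \citep{SZ13}. Part (iii) removes it once $\Lambda\delta\le1$, using that the oracle does not change with time.

\paragraph{Oracle Complexity} With $B=1$, Theorem \ref{thm:main} gives $\sqrt{\KL{\mu_K}\pi}\le\epsilon\le1$ after
\[
K=\Ot\Big(\frac{\kappa^{3/2}}\epsilon\Big(\sqrt d+\frac{\sigma^2}{L\sqrt r}\Big)+\frac{\kappa^3M^2}{L^2}\Big)
\]
stochastic gradients, where $h_0$ enters only logarithmically. The bound \eqref{eq:dnr}, with its best batch size, gives $\Ot(\kappa^2\sqrt d\,(\sqrt d+\sigma^2/L)/\epsilon^2)$. For LMC we get $\Ot(\kappa^{3/2}\sqrt d/\epsilon)$, in place of the $\Ot(\kappa^2d/\epsilon^2)$ of \citet{VW19}.

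\paragraph{The Step-Size Condition} The condition involving $M$ takes the place of the assumption $\E\|x_k\|^4\le C_4d^2$ of \citet{DNR23}. If that assumption is granted, the pointwise bound of Lemma \ref{lem:noise}(b) controls $\delta_k$ directly. The same proof then gives (i) for all $\eta\le c_0/(L\sqrt\kappa)$, with $\sigma^4$ replaced by $M^4C_4d^2+G^4$. Under their hypotheses, the bias in (i) is therefore at most \eqref{eq:dnr} times $CL\eta(1+\Lambda/\kappa)$.

\subsection{Tightness of the Analysis}
\begin{theorem}[Lower Bound on the Bias]\label{thm:lower}
Let $L>0$, $\kappa\ge1$, $\sigma\ge0$, and let $B\ge1$ and $1\le r\le d$ be integers. There are a potential and an oracle that satisfy Assumptions \ref{as:smooth}, \ref{as:lsi} and \ref{as:noise}(b) with $\lambda=L/\kappa$, $M=0$ and $G=\sigma$, such that $\|n(x)\|\le\sigma$ almost surely and
\[
\liminf_{\eta\to0}\frac{\KL{\hat\pi_\eta}\pi}{\eta^2}\ge c\Big(\min\{\kappa,d\}\,L^2d+\frac{\kappa\sigma^4}{rB^2}\Big).
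\]
\end{theorem}
By lower semicontinuity, $\liminf_K\KL{\mu_K}\pi\ge\KL{\hat\pi_\eta}\pi$. So for $\kappa\le d$ and small $\eta$, the worst-case bias of SGLD is $\Theta(\kappa\delta)$. The proof is in Appendix \ref{app:lower}.

\subsection{SGLD under Bounded Variance}
\begin{theorem}[Last Iterates of SGLD and LMC]\label{thm:tv}
Let Assumption \ref{as:smooth} hold, let $\eta\le1/(4L)$, and suppose only that $\E\|n(x)\|^2\le\sigma^2$ for all $x$. Let $\mu_K^{\mathrm{LMC}}$ be the law of the $K$th LMC iterate, with the same step-size and initial law. Then
\[
\TV(\mu_K,\mu_K^{\mathrm{LMC}})\le\frac{C\eta\sigma^2}B\Big(\log\frac1{L\eta}+L\eta K\Big).
\]
If Assumption \ref{as:lsi} also holds and $h_0<\infty$, then for $\epsilon\in(0,1)$ and a suitable $\eta$, SGLD with $B=1$ attains $\TV(\mu_K,\pi)\le\epsilon$ with
\[
K=\Ot\Big(\frac{\kappa^{3/2}\sqrt d}\epsilon+\frac{\kappa\sigma^2}{\lambda\epsilon}\Big).
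\]
\end{theorem}
The proof is in Appendix \ref{app:tv}.

\paragraph{Minimax Optimality} Consider $\lambda$-strongly convex, $L$-smooth potentials whose minimizer has norm at most $\lambda^{-1/2}$. For this class, \citet{OW26} prove that any algorithm needs $\sigma^2/(24\lambda\epsilon)$ queries, in every dimension and for $\epsilon\le1/10$. The initialization $\mathcal N(0,I/L)$ has $h_0\lesssim\kappa d$ on the class. Hence SGLD with batch size one is minimax optimal up to logarithms when $\kappa=O(1)$ and $\sigma^2\ge L\sqrt d$. The noise term in the bound of \citet{CCDR26} is larger than ours by a factor $\sqrt d$.

\section{Conclusion and Future Work}
Under smoothness and LSI alone, the KL bias of SGLD is of second order, and for $\kappa\le d$ we have determined its worst-case leading coefficient up to a constant. Three points remain open. For $\kappa>d$, our bounds on the drift term differ by a factor $\kappa/d$. We do not know whether the last iterate needs a logarithm when $\Lambda\delta>1$. We also make no claim that the step-size condition involving $M$ is optimal.

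\appendix
\section{Proofs of the Technical Results}
\subsection{Proof of Lemma \ref{lem:noise}}
\paragraph{Part (a)} Put $Y=\sqrt{2\eta}\,N$. For $|\theta|\le1$, the channel $y\mapsto\theta y+\sqrt{1-\theta^2}\,Z'$ preserves $\gamma$ and sends $Z+Y$ to $Z+\theta Y$ in law. The first claim follows by data processing. Next, the Gaussian Talagrand inequality gives $(d+\E\|Y\|^2)^{1/2}\le\sqrt d+\sqrt{2\sD}$. Hence
\[
L\eta^2\E\|N\|^2\le L\eta\big(\sqrt{2d\sD}+\sD\big)\le L^2\eta^2d+\sD.
\]

\paragraph{Part (b)} By convexity of KL, $\sD\le\frac12\E\|Y\|^2\le\eta u^2/B$.

Suppose Assumption \ref{as:noise}(a) holds. The density of the path $(tY+W_t)_{t\le1}$ relative to Wiener measure depends only on its endpoint. So (F4), after rescaling, gives
\[
\sD=\frac12\int_0^1\E\|m_t\|^2dt,\qquad m_t=\E[Y\mid\sqrt t\,Y+Z].
\]
Let $p_y$ be the density of $\mathcal N(\sqrt t\,y,I)$, let $q=\E p_Y$, and let $Y'$ be an independent copy of $Y$. As $\E Y=0$, we have $m_tq=\E[Y(p_Y-p_{Y'})]$, viewing $m_t$ as a function of the observation. By Cauchy--Schwarz,
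\[
\|m_t\|^2q^2\le4q\,\E\big[\|Y\|^2(\sqrt{p_Y}-\sqrt{p_{Y'}})^2\big].
\]
Also $\int(\sqrt{p_y}-\sqrt{p_{y'}})^2=2-2e^{-t\|y-y'\|^2/8}\le t\|y-y'\|^2/4$. Therefore
\[
\E\|m_t\|^2\le t\,\E\big[\|Y\|^2\|Y-Y'\|^2\big]\le2t\,\E\|Y\|^4,
\]
and $\sD\le\frac12\E\|Y\|^4$. Expanding the fourth power of an i.i.d.\ average gives $\E\|N\|^4\le3u^4/B^2$. Thus $\sD\le6\eta^2u^4/B^2$.

Suppose Assumption \ref{as:noise}(b) holds. Then $Y$ is subgaussian with matrix $\Gamma'=2\eta\Gamma/B$. If $\|\Gamma'\|_\op\le\frac12$, we bound $\mathsf{KL}$ by $\log(1+\chi^2)$ and use subgaussianity twice:
\begin{align*}
\sD&\le\log\E e^{Y\cdot Y'}\le\log\E e^{Y^\top\Gamma'Y/2}=\log\E e^{Y\cdot\Gamma'^{1/2}Z}\\
&\le-\tfrac12\log\det(I-\Gamma'^2)\le\tfrac23\tr(\Gamma'^2)\le\frac{8\eta^2u^4}{3rB^2}.
\end{align*}
Otherwise $\eta u^2/(rB)>\frac14$, and then $\sD\le\eta u^2/B\le4\eta^2u^4/(rB^2)$.

In both cases $\sD\le\phi^2$, where $\phi=\min\{\sqrt{\eta/B}\,u,\ \sqrt{6/r}\,\eta u^2/B\}$. This function is $2M\sqrt{\eta/B}$-Lipschitz in $x$. An optimal coupling gives $\E_\mu\phi^2\le2\E_\pi\phi^2+8(\eta M^2/B)\Wass^2(\mu,\pi)$, which proves the last claim. \qed

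\subsection{Proof of Lemma \ref{lem:path}}
By induction we may assume $h_k<\infty$. By (F1) and smoothness, $\E\|b(X_0)\|^2\le2Ld+2L^2\omega_k$. By Lemma \ref{lem:noise}(a), $L\eta^2\E\|N\|^2\le\delta_k$. Since $\E\|X_t-X_0\|^2=t^2\E\|b(X_0)\|^2+t^2\E\|N\|^2+2td$,
\[
\int_0^\eta\E\|b(X_t)-b(X_0)\|^2dt\lesssim L^3\eta^3d+L^4\eta^3\omega_k+L\eta\delta_k+L^2\eta^2d\lesssim\bar\delta_k.
\]
Condition on $X_0=x$ and put $a_t=\E[N\mid X_{[0,t]}]$. Compare the path with Brownian motion of constant drift $b(x)$. The density between the two laws depends only on the endpoint. So (F4) and Lemma \ref{lem:noise}(a) give
\[
\frac14\E\int_0^\eta\|a_t\|^2dt=\KL{Z-\sqrt{\eta/2}\,N}Z\le\sD(x).
\]
Now apply the chain rule, and (F4) with $v=b$:
\[
\KL\bP\bQ=h_k+\frac14\E\int_0^\eta\|b(X_0)-b(X_t)-a_t\|^2dt\le h_k+C\bar\delta_k.
\]
Use subscripts for restrictions of paths, and let $\bQ^y$ be the law on $[s,\eta]$ of the Langevin diffusion started from $y$ at time $s$. Since $\KL{\bP_{[0,s]}}{\bQ_{[0,s]}}\ge h_k$, the chain rule shows that
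\[
\E\,\KL{\Law(X_{[s,\eta]}\mid X_{[0,s]})}{\bQ^{X_s}}\le C\bar\delta_k.
\]
By convexity of KL, the same bound holds when we condition only on $X_s$. Thus
\[
h_{k+1}\le\KL{\bP_{[s,\eta]}}{\bQ_{[s,\eta]}}\le\KL{\rho_s}\pi+C\bar\delta_k.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:drift}}
Restrict all paths to $[0,s]$. Under $\bQ$, let
\[
\cM=\int_0^s\nabla b(X_t)\,(dX_t-b(X_t)\,dt),
\]
and let $\bar\cM$ be the same functional of the reversed path $(X_{s-t})$, which also has law $\bQ$. We claim the Lyons--Zheng identity
\begin{equation}\label{eq:lz}
b(X_0)-b(X_s)=\tfrac12(\bar\cM-\cM).
\end{equation}
To see this, apply It\^o's formula to a mollification $b_\varepsilon$ of $b$, along the path and along its reversal. Both formulas contain $\int_0^s\cL b_\varepsilon(X_t)\,dt$, which cancels on subtraction. Since $\nabla b_\varepsilon\to\nabla b$ boundedly and almost everywhere, It\^o's isometry gives \eqref{eq:lz} in the limit.

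By Lemma \ref{lem:path}, $\bP\ll\bQ$. So \eqref{eq:lz} holds for our process, with the same stochastic integral $\cM$. Substituting its dynamics gives $b(X_0)-b(X_s)=V+R$, where $R=\frac12\bar\cM+R'$ and
\[
V=\frac1{\sqrt2}\int_0^s\nabla^2F(X_t)\,dW_t,\qquad R'=\frac12\int_0^s\nabla^2F(X_t)\big(b(X_0)-b(X_t)-N\big)\,dt.
\]
Both $V$ and $R'$ are square integrable, and hence so is $\bar\cM$.

\paragraph{Part (a)} Let $\mathcal F_t=\sigma(X_0,N,W_{[0,t]})$. Given $\mathcal F_0$, the vector $X_s$ is a constant plus $\sqrt2\,W_s$. Hence
\[
w(X_s)=\E[w(X_s)\mid\mathcal F_0]+\sqrt2\int_0^s\E[\nabla w(X_s)\mid\mathcal F_t]\,dW_t.
\]
It\^o's isometry gives (a) with $A=\int_0^s\nabla^2F(X_t)\,dt$.

\paragraph{Part (b)} By Lemmas \ref{lem:noise} and \ref{lem:path},
\[
\E\|R'\|^2\lesssim L^2\eta\,\bar\delta_k+L^2\eta^2\E\|N\|^2\le L^2\eta\,\bar\delta_k+L\delta_k.
\]
Let $\bP_y,\bQ_y$ be the two path laws conditioned on $X_s=y$. Under $\bQ_y$ the reversed path is a Langevin diffusion started at $y$. So $v\cdot\bar\cM$ is the terminal value of a continuous martingale with quadratic variation at most $2L^2s\|v\|^2$. The Donsker--Varadhan inequality gives
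\[
v\cdot\E_{\bP_y}\bar\cM\le\KL{\bP_y}{\bQ_y}+L^2s\|v\|^2\qquad\text{for all }v.
\]
Optimizing over $v$ yields $\|\frac12\E_{\bP_y}\bar\cM\|^2\le L^2s\,\KL{\bP_y}{\bQ_y}$. By the chain rule and Lemma \ref{lem:path},
\[
\int\KL{\bP_y}{\bQ_y}\,\rho_s(dy)=\KL{\bP_{[0,s]}}{\bQ_{[0,s]}}-\KL{\rho_s}\pi\le h_k-h_{k+1}+C\bar\delta_k.
\]
Combining the two contributions to $R$ proves (b). \qed

\subsection{Proof of Lemma \ref{lem:evi}}
Let $T$ be the map of (F2) from $\rho_s$ to $\nu$. Since $\rho_s$ has a positive density, $T$ is the gradient of a convex function that is finite on $\R^d$. Put
\[
w=\mathrm{id}-T,\qquad\mathsf W=\Wass(\rho_s,\nu),\qquad J=\E\log\det\nabla T(X_s).
\]
Both measures have finite second moments and finite entropy $\mathcal H(\rho)=\int\rho\log\rho$. By (F2), $\log\det\nabla T(X_s)$ is integrable and $J=\mathcal H(\rho_s)-\mathcal H(\nu)$.

Let $Z=W_s/\sqrt s$. The vector $X_0+s'(b(X_0)-N)+\sqrt{2s'}\,Z$ has law $\rho_{s'}$. Couple it with $T(X_s)$ and differentiate at $s'=s$, where this coupling is optimal:
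\[
\frac{d^+}{ds}\frac12\Wass^2(\rho_s,\nu)\le\E\Big[\Big(b(X_0)-N+\frac Z{\sqrt{2s}}\Big)\cdot w(X_s)\Big].
\]
Using Lemma \ref{lem:drift}, we split the vector in parentheses as
\[
b(X_s)+R+U_1+U_2,\qquad U_1=V+\frac Z{2\sqrt{2s}},\qquad U_2=\frac Z{2\sqrt{2s}}-N.
\]

\paragraph{The potential and the remainder} Smoothness and Lemma \ref{lem:drift}(b) give
\begin{equation}\label{eq:t1}
\E[b(X_s)\cdot w(X_s)]\le\E_\nu F-\E_{\rho_s}F+\tfrac L2\mathsf W^2,\qquad\E[R\cdot w(X_s)]\le\sqrt{\beta_k}\,\mathsf W.
\end{equation}

\paragraph{The drift error} Put $S=I+2A\succeq\frac12I$. Lemma \ref{lem:drift}(a) and Gaussian integration by parts give
\[
\E[U_1\cdot v(X_s)]=\tfrac12\E[S:\nabla v(X_s)]\qquad\text{for all }v\in C_c^\infty(\R^d;\R^d).
\]
Let $\chi\ge0$ be a smooth cutoff. Take $v=\chi T_\varepsilon$, where $T_\varepsilon$ is a mollification of $T$. Then $T_\varepsilon\to T$ a.e.\ and locally boundedly, and $0\preceq\nabla T_\varepsilon\to\nabla T$ a.e. Fatou's lemma gives, with all functions evaluated at $X_s$,
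\[
\E[\chi\,U_1\cdot T]\ge\tfrac12\E[\chi\,S:\nabla T]+\tfrac12\E[T^\top S\,\nabla\chi].
\]
Let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. Since $T\in L^2(\rho_s)$, we obtain $\E[U_1\cdot T]\ge\frac12\E[S:\nabla T]$. The same cutoff argument gives $\E[U_1\cdot X_s]=\frac12\E\tr S$.

Apply $x\ge1+\log x$ to the eigenvalues of $S^{1/2}\nabla T\,S^{1/2}$. This gives $S:\nabla T\ge d+\log\det S+\log\det\nabla T$. Since $x-\log(1+x)\le x^2$ for $|x|\le\frac12$,
\begin{equation}\label{eq:t2}
\E[U_1\cdot w(X_s)]\le\tfrac12\E\big[\tr(2A)-\log\det(I+2A)\big]-\tfrac12J\le2L^2\eta^2d-\tfrac12J.
\end{equation}

\paragraph{The gradient noise} Take $Z'$ independent of everything else. Put $Z_1=\frac12Z+\frac{\sqrt3}2Z'$ and $Z_2=\frac{\sqrt3}2Z-\frac12Z'$. These are independent standard Gaussians, and $Z=\frac12Z_1+\frac{\sqrt3}2Z_2$. Then $X_s=z+a\zeta$, where
\[
a=\sqrt{s/2},\qquad\zeta=Z_1-\sqrt{2s}\,N,\qquad z=X_0+s\,b(X_0)+\sqrt{3s/2}\,Z_2.
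\]
Define $\tilde T(y)=(T(z+ay)-z)/a$. Since $\E[Z_1\cdot w(X_s)]=\frac12\E[Z\cdot w(X_s)]$,
\[
\E[U_2\cdot w(X_s)]=\frac1{2a}\E[\zeta\cdot w(X_s)]=\frac12\E\big[\zeta\cdot(\zeta-\tilde T(\zeta))\big].
\]
Condition on $(X_0,Z_2)$, and let $q$ be the conditional law of $\zeta$. It has mean zero and a positive density, and $\KL q\gamma\le\sD(X_0)$ by Lemma \ref{lem:noise}(a). The map $\tilde T$ is the gradient of a convex function. The law $\tilde T_\#q$ has a density, because $\nu$ has one and $\rho_s$ is equivalent to Lebesgue measure. Almost surely $\tilde T\in L^2(q)$ and $\log\det\nabla\tilde T\in L^1(q)$. So (F2) gives
\[
\KL{\tilde T_\#q}\gamma=\KL q\gamma-\E_q\log\det\nabla\tilde T+\tfrac12\E_q\|\tilde T\|^2-\tfrac12\E_q\|\zeta\|^2.
\]
By (F2) and (F3), $\frac12\E_q\|\zeta-\tilde T\|^2\le\KL q\gamma+\KL{\tilde T_\#q}\gamma$. Substituting and rearranging,
\[
\E_q\big[\zeta\cdot(\zeta-\tilde T)\big]\le2\KL q\gamma-\E_q\log\det\nabla\tilde T.
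\]
As $\nabla\tilde T(\zeta)=\nabla T(X_s)$, averaging gives
\begin{equation}\label{eq:t3}
\E[U_2\cdot w(X_s)]\le\E\sD(X_0)-\tfrac12J.
\end{equation}
Add \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3}. The lemma follows because $\E_\nu F-\E_{\rho_s}F-J=\KL\nu\pi-\KL{\rho_s}\pi$. \qed

\subsection{Proof of Lemma \ref{lem:moreau}}
The minimum exists because sublevel sets of KL are weakly compact and both terms are lower semicontinuous. For a minimizer $\nu$, (F1) and $\tau\le1/\lambda$ give
\[
\Wass^2(\mu,\pi)\le2\Wass^2(\mu,\nu)+\tfrac4\lambda\KL\nu\pi\le\tfrac4\lambda\cE_\tau(\mu).
\]
Testing with $\nu=\mu P_\tau$ and using (F1) gives $\cE_\tau(\mu)\le\frac12(1+e^{-2\lambda\tau})\KL\mu\pi$. Since $\lambda\tau\le\frac14$, this proves \eqref{eq:sandwich}.

The function $\sqrt{\cE_\tau}$ is $(2\tau)^{-1/2}$-Lipschitz for $\Wass$. Also $\cE_\tau\le\cE_{\tilde\tau}\le(\tau/\tilde\tau)\cE_\tau$ for $\tilde\tau\le\tau$. So $E$ is continuous.

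Fix $s$, let $\nu$ attain $E(s)$, and put $\mathsf W=\Wass(\rho_s,\nu)$. Use this $\nu$ as a competitor at later times. We have $\KL\nu\pi=E(s)-\mathsf W^2/(2\tau)$ and $\sqrt{\beta_k}\,\mathsf W\le\mathsf W^2/(4\tau)+\tau\beta_k$. Lemma \ref{lem:evi} therefore gives
\[
\frac{d^+}{ds}E\le-\frac{\KL{\rho_s}\pi-E}\tau+\beta_k+\frac{2\delta_k}\tau+\frac{\mathsf W^2}{\tau^2}\Big(-\frac12+\frac{L\tau}2+\frac14-\frac{\tau'}2\Big).
\]
The last bracket is at most zero. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
We take $c_0\le\frac14$, so that $\Lambda\ge1$. Lemma \ref{lem:noise}(b) and the step-size condition give
\begin{equation}\label{eq:hyp}
\delta_k\le12\delta+\ell\omega_k,\qquad\ell=\frac{8\eta M^2}B\le\frac{8c_0\lambda}\kappa.
\end{equation}

\subsection{A Lyapunov Function}
Put $\tau_0=1/(4L)$ and
\[
\cV_k=\cE_{\tau_0}(\mu_k)+2L^2\eta^2h_k.
\]
By \eqref{eq:sandwich}, $\omega_k\le4\cV_k/\lambda$ and $\cV_k\le\frac32h_k$. Integrate \eqref{eq:descent} over one step with $\tau=\tau_0$. By \eqref{eq:sandwich} and Lemma \ref{lem:path}, its first term is at most $-\frac34\lambda(h_{k+1}-C\bar\delta_k)$. The term $2L^2\eta^2(h_k-h_{k+1})$ in $\eta\beta_k$ is absorbed by the definition of $\cV$. We get
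\[
\cV_{k+1}\le\cV_k-\tfrac34\lambda\eta\,h_{k+1}+C\eta\big[L\delta_k+(\lambda+L^2\eta)L^4\eta^3\omega_k\big].
\]
Since $L\eta\le c_0/\sqrt\kappa$, each of $L\ell$, $\lambda L^4\eta^3$ and $L^6\eta^4$ is at most $8c_0\lambda^2$. By \eqref{eq:hyp}, the last term is then at most $CL\eta\delta+Cc_0\lambda\eta\cV_k$. Also $\frac34h_{k+1}\ge\frac38h_{k+1}+\frac14\cV_{k+1}$. For $c_0$ small enough,
\[
\big(1+\tfrac{\lambda\eta}4\big)\cV_{k+1}+\tfrac38\lambda\eta\,h_{k+1}\le\big(1+\tfrac{\lambda\eta}{16}\big)\cV_k+CL\eta\delta.
\]
Hence $\cV_{k+1}+\frac14\lambda\eta\,h_{k+1}\le e^{-\lambda\eta/8}\cV_k+CL\eta\delta$. Iterating, and separately summing, we obtain for all $m\ge0$ and $j\ge1$
\begin{equation}\label{eq:lyap}
\cV_m\le\tfrac32e^{-\lambda\eta m/8}h_0+C\kappa\delta,\qquad\frac1j\sum_{k=m+1}^{m+j}h_k\le\frac{4\cV_m}{\lambda\eta j}+C\kappa\delta.
\end{equation}

\subsection{Proof of Part (i)}
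Let $m=\max\{0,K-1-\lceil1/(L\eta)\rceil\}$, so that $(K-m)\eta\le2/L$. Put $\mathcal B=e^{-\lambda\eta K/8}h_0+\kappa\delta$. By \eqref{eq:lyap}, $\cV_k\lesssim\mathcal B$ for $m\le k\le K$. If $m=0$, then also $h_0\lesssim\mathcal B$.

Let $\bar\delta=\max_{m\le k<K}\bar\delta_k$. By \eqref{eq:hyp} and $\kappa L^3\eta^3\le L\eta$,
\begin{equation}\label{eq:bard}
\bar\delta\lesssim\delta+(\kappa^{-1}+L\eta)\,\mathcal B.
\end{equation}
The sum of the $\beta_k$ telescopes:
\begin{equation}\label{eq:sumbeta}
\sum_{k=m}^{K-1}\eta\beta_k\le2L^2\eta^2h_m+C\bar\delta\lesssim\mathcal B+\bar\delta.
\end{equation}
On the time interval $[m\eta,(K-1)\eta]$, use Lemma \ref{lem:moreau} step by step with
\[
\tau(t)=\min\Big\{\tau_0,\ \eta+\frac{(K-1)\eta-t}4\Big\}.
\]
If $m>0$ then $\tau(m\eta)=\tau_0$. So in all cases $\cE_{\tau(m\eta)}(\mu_m)\lesssim\mathcal B$. Moreover $\int dt/\tau(t)\lesssim\Lambda$. Dropping the nonpositive first term of \eqref{eq:descent} and using \eqref{eq:sumbeta},
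\[
\cE_\eta(\mu_{K-1})\lesssim\mathcal B+\Lambda\bar\delta.
\]
On the last step take $\tau=\eta$. By Lemma \ref{lem:path}, \eqref{eq:descent} becomes
\[
\frac{d^+}{ds}E\le\frac{E-a}\eta,\qquad a=h_K-C\bar\delta-\eta\beta_{K-1}.
\]
Thus $0\le E(\eta)\le a+e\,(E(0)-a)$, which forces $a\le2E(0)=2\cE_\eta(\mu_{K-1})$. Using \eqref{eq:sumbeta} again, $h_K\lesssim\mathcal B+\Lambda\bar\delta$. Finally, \eqref{eq:bard}, $\delta\le\mathcal B/\kappa$ and $\Lambda L\eta\le1$ give $h_K\lesssim(1+\Lambda/\kappa)\mathcal B$. \qed

\subsection{Proof of Part (ii)}
Let $\bar\mu_j=\frac1j\sum_{k=1}^j\mu_k$. By \eqref{eq:lyap} and convexity, $\limsup_j\KL{\bar\mu_j}\pi\le C\kappa\delta$. The densities $d\bar\mu_j/d\pi$ are therefore uniformly integrable. Along a subsequence, $\bar\mu_j$ converges against all bounded measurable functions to a probability measure $\hat\pi_\eta$. Since $|\bar\mu_j(\hat Pg-g)|\le2\|g\|_\infty/j$, the limit is invariant. Lower semicontinuity gives $\KL{\hat\pi_\eta}\pi\le C\kappa\delta$.

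Every $\hat P(x,\cdot)$ has a positive density. By Doob's theorem \citep[see][]{KS15}, a chain with mutually equivalent transition laws and an invariant probability converges to it in total variation from every start. This gives uniqueness and convergence. \qed

\subsection{Proof of Part (iii)}
Let $K\ge K_0$, with a large constant in $K_0$. Since $\delta\ge L^2\eta^2$, \eqref{eq:lyap} gives $\cV_m\lesssim\kappa\delta$ for all $m\ge\lfloor K/4\rfloor$. The averaged bound follows from \eqref{eq:lyap} with $m=j=K$. Taking $m=j=\lfloor K/4\rfloor$, we also find $k_0\le K/2$ with $h_{k_0}\lesssim\kappa\delta$.

Write $\hat\pi=\hat\pi_\eta$, and let $d_H^2(\mu,\nu)=\int(\sqrt\mu-\sqrt\nu)^2\le\KL\mu\nu$. By (ii) and the triangle inequality, $d_H^2(\mu_{k_0},\hat\pi)\lesssim\kappa\delta$. As $\hat\pi$ is invariant, data processing gives $d_H^2(\mu_K,\hat\pi)\lesssim\kappa\delta$. Hence
\begin{equation}\label{eq:hell}
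d_H^2(\mu_K,\pi)\lesssim\kappa\delta.
\end{equation}

It remains to control the set where $d\mu_K/d\pi$ is large. Write $(\mu_{k_0}-2\hat\pi)_+=p\,\nu$, where $\nu$ is a probability measure; take $\nu=\pi$ if $p=0$. From $(x-2y)_+\le2(\sqrt x-\sqrt y)^2$ we get $p\le\min\{1,C\kappa\delta\}$. Since $p\nu\le\mu_{k_0}$, and $x\log x\ge-1/e$,
\[
p\,\KL\nu\pi\le h_{k_0}+\tfrac1e+p\log\tfrac1p\le h_{k_0}+1.
\]
Let $\nu'=\nu\hat P^{K-k_0}$, so that $\mu_K\le2\hat\pi+p\,\nu'$. Apply part (i) to the chain started from $\nu$:
\begin{equation}\label{eq:tail}
p\,\KL{\nu'}\pi\lesssim\Lambda e^{-\lambda\eta K/16}(h_{k_0}+1)+p\,(\kappa+\Lambda)\delta\lesssim\kappa\delta\,(1+\Lambda\delta).
\end{equation}
Here we used $\Lambda e^{-\lambda\eta K/16}\le L^2\eta^2\le\min\{1,\delta\}$.

Let $\Phi(x)=x\log x-x+1$, and let $g,\hat g,g'$ be the densities of $\mu_K,\hat\pi,\nu'$ relative to $\pi$. Where $g\le16$, we have $\Phi(g)\le25(\sqrt g-1)^2$. Where $g>16$, the number $y=\max\{\hat g,pg'\}$ satisfies $y\ge g/4>4$. There $\Phi(g)\le\Phi(4y)\le32\,\Phi(y)$. Since $\Phi(x)/x$ increases on $[1,\infty)$, we have $\Phi(pg')\le p\,\Phi(g')$ whenever $pg'\ge1$. Integrating against $\pi$,
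\[
\KL{\mu_K}\pi\le25\,d_H^2(\mu_K,\pi)+32\,\KL{\hat\pi}\pi+32\,p\,\KL{\nu'}\pi.
\]
Now \eqref{eq:hell}, part (ii) and \eqref{eq:tail} complete the proof. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
\subsection{The Leading Coefficient}
\begin{lemma}\label{lem:expand}
Let $F\in C^\infty$ satisfy Assumptions \ref{as:smooth} and \ref{as:lsi}. Let $N$ be uniformly bounded, with smooth covariance $\Sigma(x)$. Suppose that $\frac12(\Sigma\nabla F-\nabla\cdot\Sigma)=\nabla\psi_2$ for some $\psi_2\in L^2(\pi)$, and put $\psi_1=\frac14\|\nabla F\|^2-\frac12\Delta F$. Then
\[
\liminf_{\eta\to0}\eta^{-2}\,\KL{\hat\pi_\eta}\pi\ge\tfrac12\Var_\pi(\psi_1+\psi_2).
\]
\end{lemma}
\begin{proof}
Let $g\in C_c^\infty$. Taylor expansion gives
\[
\hat Pg=g+\eta\cL g+\eta^2\mathcal Ag+o(\eta^2),\qquad\mathcal Ag=\tfrac12(bb^\top+\Sigma):\nabla^2g+b\cdot\nabla\Delta g+\tfrac12\Delta^2g.
\]
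The remainder is uniform in $x$. On a fixed large ball this is Taylor's theorem. Outside that ball, the step can reach the support of $g$ only if $\sqrt{2\eta}\,\|Z\|\ge1$.

A direct computation shows that
\[
\mathcal Ag=\tfrac12\cL^2g+\tfrac12\Sigma:\nabla^2g-\nabla b:\nabla^2g-\tfrac12\cL b\cdot\nabla g.
\]
We have $\pi(\cL^2g)=0$, $\pi(\nabla b:\nabla^2g)=-\pi(\cL b\cdot\nabla g)$ and $\frac12\cL b=\nabla\psi_1$. Integration by parts also gives $\frac12\pi(\Sigma:\nabla^2g)=\pi(\nabla\psi_2\cdot\nabla g)$. With $\psi=\psi_1+\psi_2$, it follows that
\[
\pi(\mathcal Ag)=\pi(\nabla\psi\cdot\nabla g)=-\pi(\psi\,\cL g).
\]
By Theorem \ref{thm:main}(ii), $\hat\pi_\eta\to\pi$ in total variation as $\eta\to0$. So the identity $\hat\pi_\eta(\hat Pg-g)=0$ gives $\hat\pi_\eta(\cL g)=\eta\,\pi(\psi\cL g)+o(\eta)$. The Donsker--Varadhan inequality with test function $\eta\cL g$ yields
\[
\KL{\hat\pi_\eta}\pi\ge\eta^2\Big(\pi(\psi\,\cL g)-\tfrac12\pi\big((\cL g)^2\big)\Big)+o(\eta^2).
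\]
The operator $\cL$ is essentially self-adjoint on $C_c^\infty$ \citep[Section 3.2]{BGL14}, and its kernel consists of the constants. Hence $\cL C_c^\infty$ is dense in the mean-zero subspace of $L^2(\pi)$. Take the supremum over $g$.
\end{proof}

\subsection{Three Examples}
Rescaling space by a constant, and $\eta$ by its square, preserves $\kappa$, $L\eta$ and $\eta\sigma^2$. So we may take $L$ to be a large universal constant. Put $v=\sigma^2/(\sqrt r\,B)$. Let $\varepsilon_1,\dots,\varepsilon_r$ be independent random signs. Examples 2 and 3 have a parameter $\theta\ge1$. Both are $L$-smooth and satisfy LSI with constant at least $c/\theta$.

\paragraph{Example 1: a Gaussian} Take $F=L\|x\|^2/2$, with $n_i=\sigma\varepsilon_i/\sqrt r$ for $i\le r$ and $n_i=0$ otherwise. Up to a constant, $\psi=\frac L4x^\top(LI+\Sigma)x$. Therefore
\[
\Var\psi=\tfrac18\tr\big((LI+\Sigma)^2\big)\ge\tfrac18(L^2d+v^2).
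\]

\paragraph{Example 2: noise that creates a drift} Take
\[
F(x)=\sum_{i=1}^d\Big(\frac{x_i^2}{2\theta}+\sin x_i\Big),\qquad n_i(x)=\frac\sigma{\sqrt r}\,\varepsilon_i\cos(x_i/2)\ \text{ for }i\le r,
\]
and $n_i=0$ otherwise. This noise satisfies Assumption \ref{as:noise}(b). The coordinates of $\pi$ are independent, and each has density within a factor $e^2$ of that of $\mathcal N(0,\theta)$. So LSI holds with constant $e^{-2}/\theta$, by the Holley--Stroock perturbation lemma and tensorization. Independence also gives $\Var\psi_1\le Cd$.

We have $\psi_2=\frac{\sigma^2}{4rB}\sum_{i\le r}\varphi(x_i)$, where
\[
\varphi(y)=\int_0^y\big[(t/\theta+\cos t)(1+\cos t)+\sin t\big]dt=\frac y2+O\Big(1+\frac{y^2}\theta\Big).
\]
Thus $\sd\varphi(x_i)\ge c\sqrt\theta-C$. Once $\theta$ exceeds a universal constant,
\[
\sd\psi\ge c\sqrt\theta\,v-C\sqrt d.
\]

\paragraph{Example 3: a slow coordinate that controls many fast ones} Let $m=d-1\ge1$, and use exact gradients. Fix $g\in C_c^\infty(\R)$ with $\E_\gamma[yg(y)]\ne0$. For $|a|\le a_0$, with $a_0$ a small universal constant, put
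\[
S_a(y)=y+ag(y),\qquad U_a(y)=\tfrac12S_a(y)^2-\log S_a'(y).
\]
Then $e^{-U_a}/\sqrt{2\pi}$ is the density of the image of $\mathcal N(0,1)$ under $S_a^{-1}$. Define
\[
F(x,y_1,\dots,y_m)=\frac{x^2}{2\theta}+\sum_{j=1}^mU_{a(x)}(y_j),\qquad a(x)=a_0\sin(x/\sqrt m).
\]
The function $U_a(y)-y^2/2$ has bounded derivatives in $(a,y)$. So the Hessian of $F$ has diagonal entries $O(1)$, entries $\partial_x\partial_{y_j}F=O(m^{-1/2})$, and no others. Hence $F$ is $O(1)$-smooth. The measure $\pi$ is the image of $\gamma$ under
\[
(z_0,z_1,\dots,z_m)\mapsto\Big(\sqrt\theta\,z_0,\ \big(S^{-1}_{a(\sqrt\theta z_0)}(z_j)\big)_{j\le m}\Big).
\]
This map is $O(\sqrt\theta)$-Lipschitz, so $\pi$ satisfies LSI with constant $c/\theta$.

Under $\pi$ we have $x\sim\mathcal N(0,\theta)$, and the $y_j$ are i.i.d.\ given $x$. Let $\mathcal I(a)=\E[U_a'^2]=\E[U_a'']$, with expectations under the density proportional to $e^{-U_a}$. Then
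\[
\E[\psi_1\mid x]=-\tfrac m4\,\mathcal I(a(x))+\E\big[\tfrac14(\partial_xF)^2-\tfrac12\partial_x^2F\ \big|\ x\big].
\]
The variables $\partial_aU_a(y_j)$ are bounded and have conditional mean zero. So the last term is $O(1+x^2/\theta^2)$, which is $O(1)$ in $L^2$.

At $a=0$ we have $\partial_aU_a=yg-g'$, which has Gaussian mean zero. Therefore
\[
\mathcal I'(0)=\E_\gamma[(yg-g')'']=\E_\gamma[(y^2-1)(yg-g')]=2\,\E_\gamma[yg]\ne0.
\]
For small $a_0$ we thus have $|\mathcal I'|\ge c$ on $[-a_0,a_0]$. Consequently
\[
\Var\mathcal I(a(x))\ge c\Var\sin(x/\sqrt m)=\tfrac c2\big(1-e^{-2\theta/m}\big).
\]
We conclude that $\sd\psi\ge\sd\E[\psi_1\mid x]\ge c\sqrt{d\min\{\theta,d\}}-C$.

\paragraph{Conclusion} If $\kappa$ is below a large universal constant, Example 1 suffices. Otherwise take $\theta=\kappa/C$ in Examples 2 and 3, so that LSI holds with constant $L/\kappa$. Example 1 has $\sd\psi\ge c\sqrt d$. This absorbs the subtracted terms in the other two examples, and covers the drift term when $d=1$. So the best of the three has
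\[
\Var\psi\ge c\big(\min\{\kappa,d\}L^2d+\kappa v^2\big).
\]
Lemma \ref{lem:expand} finishes the proof. \qed

\section{Proof of Theorem \ref{thm:tv}}\label{app:tv}
Put
\[
\Psi=\mathrm{id}+\eta b,\qquad\sH g(z)=\E g(z+\sqrt{2\eta}\,Z),\qquad Sg=\sH(g\circ\Psi).
\]
The LMC kernel is $Pg=(\sH g)\circ\Psi$, and $\sH P^{j-1}=S^{j-1}\sH$. Let $j_*=\lfloor1/(L\eta)\rfloor$.

\paragraph{A gradient bound} For bounded measurable $g$ and $1\le j\le j_*$,
\begin{equation}\label{eq:grad}
\|\nabla S^{j-1}\sH g\|_\infty\le\sqrt{2/(j\eta)}\ \|g\|_\infty.
\end{equation}
This follows from a standard shifted coupling \citep[cf.][]{AC23}. We have $S^{j-1}\sH g(z)=\E g(y_j)$, where $y_1=z+\sqrt{2\eta}\,Z_0$ and $y_{i+1}=\Psi(y_i)+\sqrt{2\eta}\,Z_i$. The sequence $y_i+(1-i/j)v$ obeys the same recursion started from $z+v$, except that each Gaussian increment receives an adapted shift. Each shift has norm at most $(1/j+L\eta)\|v\|\le2\|v\|/j$. This sequence also ends at $y_j$. By the chain rule, the laws of $y_j$ from the two starting points have KL divergence at most $\|v\|^2/(j\eta)$. Pinsker's inequality gives \eqref{eq:grad}.

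\paragraph{A Hessian bound} Let $\|g\|_\infty\le1$ and $g_j=S^{j-1}\sH g$. We claim that for all $j\ge1$,
\begin{equation}\label{eq:hess}
\sup_z\|\nabla^2g_j(z)\|_\op\lesssim\frac{\mathbf 1\{j\le j_*\}}{j\eta}+L.
\end{equation}
For $j=1$ this is the usual Gaussian estimate. Let $2\le j\le j_*$ and $\|v\|=1$. The chain rule gives
\[
\partial_vg_{i+1}=S\,\partial_vg_i+\eta\,\sH\phi_i,\qquad\phi_i=(\nabla b\,v)\cdot\big((\nabla g_i)\circ\Psi\big).
\]
With $m=\lfloor j/2\rfloor$, iterating gives
\[
\partial_vg_j=S^{m-1}\sH\big[(\partial_vg_{j-m})\circ\Psi\big]+\eta\sum_{l=1}^mS^{l-1}\sH\phi_{j-l}.
\]
By \eqref{eq:grad}, $\|\partial_vg_{j-m}\|_\infty\lesssim(j\eta)^{-1/2}$ and $\|\phi_{j-l}\|_\infty\lesssim L(j\eta)^{-1/2}$. Differentiate once more and apply \eqref{eq:grad} to each term:
\[
\|\nabla\partial_vg_j\|_\infty\lesssim\frac1{j\eta}+\frac{L\eta}{\sqrt{j\eta}}\sum_{l=1}^m\frac1{\sqrt{l\eta}}\lesssim\frac1{j\eta}+L.
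\]
For $j>j_*$, write $g_j=S^{j_*-1}\sH(P^{j-j_*}g)$ and use the case $j=j_*$. This proves \eqref{eq:hess}.

\paragraph{Replacing one step at a time} A telescoping sum gives
\[
\mu_K(g)-\mu_K^{\mathrm{LMC}}(g)=\sum_{k=0}^{K-1}\E\big[g_{K-k}(\Psi(x_k)-\eta N_k)-g_{K-k}(\Psi(x_k))\big].
\]
Since $\E[N_k\mid x_k]=0$, the $k$th term is at most $\frac{\eta^2\sigma^2}{2B}\sup_z\|\nabla^2g_{K-k}(z)\|_\op$ in absolute value. Summing \eqref{eq:hess} over $j\le K$ proves the first claim.

For the second claim, apply Theorem \ref{thm:main}(i) to LMC, that is, with $M=G=0$. Take $K=\lceil\frac C{\lambda\eta}\log\frac{\Lambda(2+h_0)}\epsilon\rceil$. Pinsker's inequality and the first claim give
\[
\TV(\mu_K,\pi)\le\frac\epsilon2+CL\eta\sqrt{(\kappa+\Lambda)d}+C\eta\sigma^2\Big(\Lambda+\kappa\log\frac{\Lambda(2+h_0)}\epsilon\Big).
\]
It suffices to take $\eta$ equal to $\epsilon/(L\sqrt{\kappa d}+\kappa\sigma^2)$ divided by a logarithmic factor. This choice satisfies the step-size condition and gives the stated $K$. \qed

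\end{document}
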